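\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{A direct proof of the Fr{\o}yshov inequality for involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the equivariant Fr{\o}yshov inequality of Baraglia and Hekmati for the delta-invariants $\delta^E_*,\delta^R_*,\delta^S_*$ of an involution. The map induced by a cobordism is given by one explicit formula, and the inequality follows by comparing leading coefficients of polynomials. The three types of spin$^c$-structure are treated together. The proof uses no Spanier--Whitehead duality, no existence theorem for index pairs and no localisation theorem.
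\end{abstract}

\maketitle

\section{Introduction}

In the paper \cite{bh2}, Baraglia and Hekmati attached correction terms to an orientation preserving involution $\sigma$ of a rational homology $3$-sphere, building on their work \cite{bh1} on finite group actions. Their central result is an inequality for these correction terms under equivariant cobordism. The purpose of this paper is to give a simpler proof of it.

A spin$^c$-structure $\s$ can be compatible with $\sigma$ in three ways, according to the kind of lift $\widetilde\sigma$ to the spinor bundle:
\begin{itemize}
\item in type $E$ (equivariant), $\widetilde\sigma$ is a linear involution;
\item in type $R$ (Real), $\widetilde\sigma$ is an antilinear involution;
\item in type $S$ (odd spin), $\s$ is spin and $\widetilde\sigma$ is a spin lift with $\widetilde\sigma^2=-1$.
\end{itemize}
The corresponding \emph{delta-invariants} $\delta^E_j,\delta^R_j,\delta^S_{i,j}$ are recalled in Section \ref{sec:delta}. We omit the spin$^c$-structure and the involution from their notation.

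\begin{theorem}[{\cite[Theorems 1.2 and 3.17]{bh2}}]\label{thm:main}
Let $\sigma$ be a smooth, orientation preserving involution of a compact, oriented, smooth $4$-manifold $W$ with $b_1(W)=0$. Assume that $\partial W=-Y_0\sqcup Y_1$, where each $Y_i$ is a possibly empty union of $\sigma$-invariant rational homology spheres. Given a spin$^c$-structure $\s$ on $W$, put $\delta(W,\s)=(c_1(\s)^2-\operatorname{sign}(W))/8$.
\begin{itemize}
\item[(1)] If $\s$ has type $E$ and the invariant part of $H^2(W;\R)$ is negative definite, then for all $j\ge0$,
\[
\delta^E_{j+b_+(W)}(Y_0)+\delta(W,\s)\le\delta^E_j(Y_1).
\]
\item[(2)] If $\s$ has type $R$ and the anti-invariant part of $H^2(W;\R)$ is negative definite, then for all $j\ge0$,
\[
\delta^R_{j+b_+(W)}(Y_0)+\delta(W,\s)\le\delta^R_j(Y_1).
\]
\item[(3)] Let $b_+^{\pm\sigma}$ be the dimension of the $(\pm1)$-eigenspace of $\sigma$ on an invariant maximal positive subspace $H^+(W)\subseteq H^2(W;\R)$. If $\s$ has type $S$, then
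\[
\delta^S_{i+b_+^{\sigma},\,j+b_+^{-\sigma}}(Y_0)-\frac{\operatorname{sign}(W)}8\le\delta^S_{i,j}(Y_1)
\]
whenever $i,j\ge0$ and either $i+b_+^\sigma=0$ or $j+b_+^{-\sigma}\le1$.
\end{itemize}
\end{theorem}

The idea is as follows. Finite-dimensional approximation gives a flow $\varphi_i$ for each $Y_i$, a Seiberg--Witten map $F$ for $W$, and restriction maps $r_0,r_1$. For a large time $\tau$, consider
\begin{equation}\label{eq:f}
f(y,x)=\bigl(\varphi_1^\tau(r_1x),\ F(x),\ r_0x-\varphi_0^\tau(y)\bigr).
\end{equation}
This equivariant formula already defines a map from a suspension of the Conley index of $Y_0$ to a suspension of that of $Y_1$. It is affine on reducible configurations. Pulling back a cohomology class and restricting it to the reducibles gives an identity
\[
e\cdot(\text{monic})\cdot p_1=(\text{monic})\cdot p_0
\]
in a polynomial ring, where $e$ is the Euler class of $iH^+(W)$. The delta-invariants record the least degree of such a polynomial $p_i$ with a given leading coefficient, so the theorem can be read off.

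\subsection{Relation to other works}

In \cite{bh2}, Theorem \ref{thm:main} is obtained by adapting \cite[Theorems 4.1 and 5.3]{bh1}. That route constructs an equivariant relative Bauer--Furuta invariant, which requires an index pair containing prescribed compact sets \cite[Theorem 4]{man}. It then turns this invariant into a cobordism map by equivariant Spanier--Whitehead duality, and applies the localisation theorem. Here these steps are replaced by the elementary Proposition \ref{prop:key}. We do not show that $f$ is an invariant of $W$, since the inequality does not require it.

We use the definition of the delta-invariants, including Manolescu's construction of the underlying Conley index, but no lemma of \cite{bh1,bh2}. The further input from gauge theory is Theorem \ref{thm:input}: an index formula and the a priori bound for exact solutions. Neither involves an involution.

Several ingredients are due to others. The analytic framework and Lemma \ref{lem:compact}, for which we include a proof, are due to Manolescu \cite{man} and Khandhawit \cite{kha}. The index pair in Lemma \ref{lem:pair} is Benci's \cite{ben}. Treating maps of Conley indices as proper maps defined on open sets is Morita's point of view \cite{mor}. Formula \eqref{eq:f} is modelled on Salamon's flow maps \cite{sal} and on the duality pairings in the gluing theorems of \cite{man2,kls}. Comparing Euler classes on the fixed set is the method of \cite{bf,bh1}. The ideal $J$ below is a cohomological version of the one in \cite{manK}, and in type $R$ the description of the delta-invariants in Lemma \ref{lem:lead} is due to Jo \cite[Lemma 2.4]{jo}.

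\subsection{Structure of the paper}

Section \ref{sec:sym} describes the symmetry groups and their cohomology. Section \ref{sec:conley} contains the main argument, which is finite-dimensional. In Section \ref{sec:sw} we recall the delta-invariants (\textsection\ref{sec:delta}) and apply that argument to the Seiberg--Witten equations (\textsection\ref{sec:cob}).

\section{Involutions and Euler classes}\label{sec:sym}

\subsection{Symmetry groups}

Fix an invariant metric and a lift $\widetilde\sigma$ of the given type. In type $E$ it is enough to assume $\sigma^*\s\cong\s$. Indeed, as $b_1=0$, the square of a linear lift is $e^{ih}$ for an invariant real function $h$, and multiplying the lift by $e^{-ih/2}$ gives an involution.

Let $G$ be generated by $S^1$, $\widetilde\sigma$ and, in type $S$, charge conjugation $\mathbf j$. In types $E,R,S$ respectively,
\[
G=S^1\times\mathbb Z_2,\qquad O(2),\qquad Pin(2)\times_{\mathbb Z_2}\mathbb Z_4 .
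\]
This group acts on imaginary forms through $\Gamma=G/S^1$. A linear lift acts by $\sigma^*$, an antilinear lift by $-\sigma^*$, and $\mathbf j$ by $-1$.

Equivariant cohomology is taken with coefficients in $\F=\mathbb Z/2$. Set $R^*=H^*_G(pt)$ and write $e(Z)\in R^*$ for the Euler class of a representation $Z$. All our representations split as $Z=Z_\R\oplus Z_\C$, where $S^1$ acts trivially on $Z_\R$ and by complex scalars on $Z_\C$.

Let $s$, and in type $S$ also $v$, be the basis of $H^1_\Gamma(pt)=\operatorname{Hom}(\Gamma,\F)$ dual to $\widetilde\sigma$ and $\mathbf j$. Put
\[
H^*=\F[s]\ \text{ in types $E,R$},\qquad H^*=\F[s,v]/(v(v+s)^2)\ \text{ in type $S$}.
\]
In types $E,R$, let $\xi=e(\C)$, where $\widetilde\sigma$ acts trivially or by conjugation respectively. In type $S$, let $\xi=e(\mathbb H)$, where $Pin(2)$ acts on the left and $\widetilde\sigma$ is right multiplication by $i$. The first assertion below is \cite[Proposition 2.5]{bh2}; we give a different proof.

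\begin{proposition}\label{prop:ring}
We have $R^*=H^*[\xi]$. For every $Z$, the class $e(Z_\C)$ is a monic polynomial in $\xi$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the unit sphere in the representation defining $\xi$. Then $H^*_G(\Sigma)=H^*_\Gamma(\Sigma/S^1)$. In types $E,R$, the quotient $\Sigma/S^1$ is a point. In type $S$, the map $x\mapsto\bar xix$ identifies it with the unit sphere of $\operatorname{Im}\mathbb H$, where $\mathbf j$ acts by $-1$ and $\widetilde\sigma$ by $\operatorname{diag}(1,-1,-1)$. This representation of $\Gamma$ has Euler class $v(v+s)^2$, so the Gysin sequence gives $H^*_G(\Sigma)=H^*$ in this type too.

As $s$ and $v$ come from $R^*$, the Gysin sequence of $\Sigma$ reduces to
\[
0\longrightarrow R^*\xrightarrow{\ \xi\ }R^*\longrightarrow H^*\longrightarrow0 .
\]
In type $S$ the relation $v(v+s)^2=0$ has degree less than $\deg\xi=4$, so it holds in $R^*$. Hence $H^*$ lifts to a subring, and $R^*=H^*[\xi]$ by induction on degree.

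Restriction to $S^1$ kills $s$ and $v$ but not $e(Z_\C)$. So this homogeneous polynomial contains a pure power of $\xi$, which must be its leading term.
\end{proof}

\subsection{Thom classes}

For a locally compact $G$-space $A$, let $H^*_c(A)$ be the reduced Borel cohomology of the one-point compactification $A^+$. Classes pull back under proper maps and extend by zero from open subsets. If $C\subseteq Z$ is non-empty, open, convex and invariant, then $H^*_c(C)=R^*\theta_C$, where $\theta_C$ extends by zero to the Thom class of $Z$. For a subrepresentation $Z'$ meeting $C$ we have
\begin{equation}\label{eq:thom}
\theta_C|_{C\cap Z'}=e(Z/Z')\,\theta_{C\cap Z'} .
\end{equation}

\section{Maps between Conley indices}\label{sec:conley}

\begin{definition}
An \emph{isolated flow} $(V,\varphi,N)$ is an equivariant flow $\varphi$ on a finite-dimensional representation $V$, together with a ball $N=\{\|y\|\le\rho\}$ for an invariant norm, such that:
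\begin{itemize}
\item[(1)] every complete orbit in $N$ lies in $\Int N$;
\item[(2)] the flow on $V_\R$ is linear and preserves an invariant splitting $V_\R=P\oplus P'$ with $\|p+p'\|=\max(\|p\|,\|p'\|)$. Along non-zero orbits, the norm is strictly increasing in $P$ and strictly decreasing in $P'$.
\end{itemize}
\end{definition}

For $\tau>0$ set
\[
K=\{y:\varphi^{[-\tau,\tau]}(y)\subseteq N\},\qquad X=\{y\in K:\varphi^{[0,\tau]}(y)\subseteq\Int N\}.
\]
Then $K$ is compact and $X$ is open in $K$. By (1) and the compactness of $\partial N$, there is $\tau_0>0$ such that
\begin{equation}\label{eq:tau0}
\varphi^{[-\tau_0,\tau_0]}(y)\subseteq N\quad\Longrightarrow\quad y\in\Int N .
\end{equation}

\begin{lemma}\label{lem:pair}
For $\tau\ge\tau_0$, the space $X^+$ is the equivariant Conley index of the maximal invariant set in $N$.
\end{lemma}

\begin{proof}
We have $X^+=K/L$ with $L=K\setminus X$, so we check that $(K,L)$ is an index pair in the sense of \cite[\S5]{man}. The invariant set lies in the open set $\{y:\varphi^{[-\tau,\tau]}(y)\subseteq\Int N\}$, which is contained in $X$. An orbit through a point of $X$ stays in $K$ for a short time, so orbits leave $K$ only through $L$. Finally, let $y\in L$, say $\varphi^{t'}(y)\in\partial N$ with $0\le t'\le\tau$. If $\varphi^{[0,t]}(y)\subseteq K$, then $t<t'$ because $K\subseteq\Int N$. Hence $\varphi^t(y)\in L$.
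\end{proof}

By (2), the $S^1$-fixed set of $X$ is the product of the open ball
\[
\Delta=X\cap P=\{p\in P:\|\varphi^\tau(p)\|<\rho\}
\]
and a closed ball in $P'$. So the projection $X^{S^1}\to\Delta$ is a proper homotopy inverse to the inclusion. Define a homogeneous ideal $J\subseteq R^*$ by
\[
\operatorname{im}\bigl(H^*_c(X)\to H^*_c(\Delta)\bigr)=J\,\theta_\Delta .
\]
It depends only on the equivariant homotopy type of $X^+$, hence not on $\tau\ge\tau_0$.

\begin{proposition}\label{prop:key}
Let $(V_i,\varphi_i,N_i)$, $i=0,1$, be isolated flows. Let $F\colon U\to U'$ be a continuous equivariant map of finite-dimensional representations, let $B\subset U$ be a closed invariant ball, and let $r_i\colon U\to V_i$ be linear and equivariant. Assume the following.
\begin{itemize}
\item[(a)] If $x\in B$, $F(x)=0$, $\varphi_0^{(-\infty,0]}(r_0x)\subseteq N_0$ and $\varphi_1^{[0,\infty)}(r_1x)\subseteq N_1$, then $x\in\Int B$ and these half-orbits lie in $\Int N_0$ and $\Int N_1$.
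\item[(b)] The map
\[
U_\R\to U'_\R\oplus P_0'\oplus P_1,\qquad a\mapsto\bigl(F(a),(r_0a)_{P_0'},(r_1a)_{P_1}\bigr)
\]
is affine and injective, and it vanishes at a point $a_*\in B$ with $r_ia_*\in N_i$.
\end{itemize}
Let $\cH$ be the cokernel of the map in {\rm(b)}. Then
\[
e(\cH)\,e(U'_\C\oplus V_{0,\C})\,J_1\subseteq e(U_\C)\,J_0 .
\]
\end{proposition}

\begin{proof}
\emph{The map.} Take $\tau_0$ satisfying \eqref{eq:tau0} for both flows, and let $\tau\ge\tau_0$. Let $\Omega$ be the open ball of radius $1/\tau$ about $0$ in $U'\oplus V_0$. Formula \eqref{eq:f} defines a map $f\colon K_0\times B\to V_1\times(U'\oplus V_0)$. Its domain is compact, so the restriction
\[
f\colon O\to X_1\times\Omega,\qquad O=f^{-1}(X_1\times\Omega),
\]
is proper. We claim that for large $\tau$ every $(y,x)\in O$ satisfies
\begin{equation}\label{eq:interior}
x\in\Int B,\qquad\varphi_0^{[0,\tau]}(y)\subseteq\Int N_0,\qquad\varphi_1^{[0,2\tau]}(r_1x)\subseteq\Int N_1 .
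\end{equation}
Put $z=\varphi_0^\tau(y)$. By the definition of $O$, we have $\varphi_0^{[-2\tau,0]}(z)\subseteq N_0$ and $\varphi_1^{[0,2\tau]}(r_1x)\subseteq N_1$, and the second half of the latter segment is interior. In view of \eqref{eq:tau0}, a failure of \eqref{eq:interior} therefore means that
\[
x\in\partial B,\quad\text{or}\quad\varphi_0^{[-\tau_0,0]}(z)\cap\partial N_0\ne\emptyset,\quad\text{or}\quad\varphi_1^{[0,\tau_0]}(r_1x)\cap\partial N_1\ne\emptyset .
\]
This is a closed condition on $(z,x)\in N_0\times B$ which does not involve $\tau$. Suppose that it occurs for a sequence $\tau\to\infty$. A limit point then has $F(x)=0$ and $z=r_0x$, and its two half-orbits lie in $N_0$ and $N_1$. This contradicts (a) and proves the claim.

Fix such a $\tau$. Then $O$ is the subset of $K_0\times U$ defined by \eqref{eq:interior} and $(F(x),r_0x-z)\in\Omega$. So it is an open subset of $X_0\times U$. Pulling back and extending by zero gives
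\[
f^*\colon H^*_c(X_1\times\Omega)\to H^*_c(X_0\times U).
\]

\emph{The fixed set.} Let $O'=O\cap(\Delta_0\times U_\R)$ and $C=\Delta_1\times\Omega^{S^1}$. Following $f$ by the projection $X_1^{S^1}\to\Delta_1$ gives a proper map $A\colon O'\to C$. It is the restriction of the affine map
\begin{gather*}
A\colon P_0\oplus U_\R\to P_1\oplus U'_\R\oplus V_{0,\R},\\
A(y,a)=\bigl(\varphi_1^\tau((r_1a)_{P_1}),\ F(a),\ r_0a-\varphi_0^\tau(y)\bigr).
\end{gather*}
Since $\varphi_i^\tau$ is an automorphism of $P_i$, condition (b) shows that $A$ is injective with cokernel $\cH$. It vanishes at $(\varphi_0^{-\tau}(r_0a_*),a_*)$. This point lies in $O$, and hence in $O'$, because the norm decreases along the backward orbit of $r_0a_*\in P_0\cap N_0$ and along the forward orbit of $r_1a_*\in P_1'\cap N_1$.

Thus $O'$ is a non-empty open subset of the convex set $A^{-1}(C)$. It is also closed there, by properness. So $O'=A^{-1}(C)$, and \eqref{eq:thom} gives $A^*\theta_C=e(\cH)\theta_{O'}$. The class $\theta_{O'}$ extends by zero to $\theta_{\Delta_0\times U_\R}$.

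\emph{The ideals.} Let $\alpha_1\in H^*_c(X_1)$ restrict to $p_1\theta_{\Delta_1}$. By the Thom isomorphism,
\[
f^*(\alpha_1\times\theta_\Omega)=\alpha_0\times\theta_U
\]
for some $\alpha_0\in H^*_c(X_0)$, which restricts to $p_0\theta_{\Delta_0}$ with $p_0\in J_0$. Restrict this equation to $\Delta_0\times U_\R$. By \eqref{eq:thom} and the previous paragraph we obtain
\[
e(\cH)\,e(U'_\C\oplus V_{0,\C})\,p_1=e(U_\C)\,p_0 .\qedhere
\]
\end{proof}

\section{Seiberg--Witten Floer theory}\label{sec:sw}

\subsection{The delta-invariants}\label{sec:delta}

Let $Y$ be a union of invariant rational homology spheres, with a $G$-invariant flat spin$^c$-connection. When $Y\subseteq\partial W$, the action of $G$ is the one induced from $W$. Fix $k\ge4$ and let $\cV=\cV(Y)$ be the $L^2_{k+1/2}$-completion of the Coulomb slice, which consists of coclosed imaginary $1$-forms and spinors. The Seiberg--Witten flow is
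\begin{equation}\label{eq:flow}
\dot y=-Dy-Q(y).
\end{equation}
Here $D$ is the direct sum of $*d$ and the Dirac operator, and $Q\colon\cV\to\cV$ is a continuous polynomial map which vanishes on forms. Both are equivariant, and both change sign when the orientation of $Y$ is reversed.

Write $y=y^-+y^+\in\cV^-\oplus\cV^+$ according to the non-positive and positive spectrum of $D$, and use the norm
\[
\|y\|=\max_\pm\|(1+|D|)^{k+1/2}y^\pm\|_{L^2}.
\]
Let $\Pi_\lambda\colon\cV\to V$ be the projection onto the eigenspaces with eigenvalues in $[-\lambda,\lambda]$, and let $N\subset V$ be the ball of radius $\rho$. Let $\varphi$ be the flow $\dot y=-Dy-\Pi_\lambda Q(y)$ on $V$, with the nonlinear term cut off invariantly outside $N$.

If $\rho$ is large, and $\lambda$ is large in terms of $\rho$, then $N$ isolates the invariant set that defines the Floer homotopy type \cite[Proposition 3]{man}, \cite[\S4]{kha}. (These references show that complete orbits in a large round ball lie in the ball of half the radius. Finitely many applications give the statement for $N$.) As $b_1(Y)=0$, we obtain an isolated flow $(V,\varphi,N)$, with $P$ and $P'$ spanned by the negative and positive eigenspaces of $*d$. For disconnected $Y$, its Conley index is the smash product of those of the components, as in \cite[Remark 3.10]{bh2}.

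Let $\eta$ and $h$ be the eta invariant and the complex dimension of the kernel of the Dirac operator. Let $\eta_{\rm sign}$ be the eta invariant of the signature operator, and put
\[
n(Y)=\tfrac12(\eta-h)-\tfrac18\eta_{\rm sign},\qquad\nu(Y)=n(Y)+\dim_\C V^-_\C .
\]
Under orientation reversal the eta invariants change sign, while the kernel belongs to $V^-$ for both orientations. Hence
\begin{equation}\label{eq:nu}
\nu(Y)+\nu(-Y)=\dim_\C V_\C .
\end{equation}

By Lemma \ref{lem:pair}, the Floer cohomology of \cite{bh2} is $H_c^{*+\dim P+2\nu(Y)}(X)$. Let $I\subset R^*$ be the ideal generated by $H^{>0}$, and let $c\in H^*$ be non-zero and homogeneous. According to \cite[Definition 3.8]{bh2}, $2\delta_c(Y)+\deg c$ is the least degree of a Floer class whose restriction to the fixed set is $p\,\theta_\Delta$, with
\begin{equation}\label{eq:cong}
p\equiv c\,\xi^m\pmod{I^{\deg c+1}}\quad\text{for some }m .
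\end{equation}
There the congruence is read after inverting $\xi$ and completing at $I$. This makes no difference, since $\xi$ is not a zero divisor modulo any power of $I$. The invariants of Theorem \ref{thm:main} are
\[
\delta^E_j=\delta_{s^j},\qquad\delta^R_j=\delta_{s^j},\qquad\delta^S_{i,j}=\delta_{v^i(v+s)^j},
\]
each computed with the group of the relevant type.

\begin{lemma}\label{lem:lead}
The number $\delta_c(Y)+\nu(Y)$ is the minimum of $(\deg p-\deg c)/2$ over the homogeneous $p\in J$ whose leading coefficient, as a polynomial in $\xi$, is $c$.
\end{lemma}

\begin{proof}
In a homogeneous element of $H^*[\xi]$, lower powers of $\xi$ have coefficients of higher degree. As $H^*$ is generated in degree one, \eqref{eq:cong} says exactly that $p$ has leading term $c\,\xi^m$. The corresponding Floer class has degree $\deg p-2\nu(Y)$.
\end{proof}

\subsection{Behaviour under cobordisms}\label{sec:cob}

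Let $(W,\s,\sigma)$ be as in Theorem \ref{thm:main}, of any type. Choose an invariant metric which is a product near $\partial W$. By averaging, choose a $G$-invariant spin$^c$-connection which is flat near $\partial W$. From now on $\cV$, $\cV^\pm$, $V$, $D$ and $Q$ refer to $\partial W$. We give $\cV=\cV(Y_0)\oplus\cV(Y_1)$ the maximum of the two norms. A forward orbit in $V=V_0\oplus V_1$ consists of a backward orbit of $\varphi_0$ and a forward orbit of $\varphi_1$.

A $1$-form is in \emph{double Coulomb gauge} if it is coclosed, its restriction to $\partial W$ is coclosed, and its flux through each boundary component is zero. These forms are complementary to the exact ones \cite[\S2]{kha}. Let $\cU$ be the space of $L^2_{k+1}$ imaginary $1$-forms in this gauge and positive spinors. Let $\cU'$ be the space of $L^2_k$ imaginary self-dual forms and negative spinors. Restriction $r\colon\cU\to\cV$ is bounded and linear.

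The Seiberg--Witten map is $\widehat D+\widehat Q\colon\cU\to\cU'$, where $\widehat D$ is the direct sum of $d^+$ and the Dirac operator. The map $\widehat Q$ is continuous, takes bounded sets to precompact sets, and equals the constant $\widehat Q(0)$ on forms. All of these spaces and maps are natural, hence $G$-equivariant.

We use the following standard results. They apply to each component of $W$, and for a closed component they are the classical index and compactness theorems.

\begin{theorem}\label{thm:input}
\leavevmode
\begin{itemize}
\item[(1)] {\rm(\cite[\S3]{kha}, \cite{aps}, \cite[\S6]{man})} The operator
\[
\cD\colon\cU\to\cU'\oplus\cV^-,\qquad\cD x=(\widehat Dx,(rx)^-)
\]
is Fredholm. It has real index $-b_+(W)$ on forms and complex index $\delta(W,\s)+n(\partial W)$ on spinors.
\item[(2)] {\rm(\cite[Proposition 1]{man}, \cite[\S4.1]{kha})} There is a constant $\rho_0$ such that every bounded solution $y\colon\R\to\cV$ of \eqref{eq:flow} has $\|y(t)\|\le\rho_0$. Moreover, if $\widehat Dx+\widehat Q(x)=0$ and $y\colon[0,\infty)\to\cV$ is a bounded solution of \eqref{eq:flow} with $y(0)=rx$, then $\|x\|\le\rho_0$ and $\|y(t)\|\le\rho_0$.
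\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:forms}
On forms, $\cD$ is injective and its cokernel is the representation $\cH=iH^+(W)$.
\end{lemma}

\begin{proof}
We drop the factors of $i$. Since $b_1(\partial W)=0$, we can represent $H^+(W)$ by an invariant space of closed forms $\omega$ which vanish near $\partial W$. Suppose that $\cD a=(\omega^+,0)$. Then $da-\omega$ is anti-self-dual and $ra\in\cV^+$, so Stokes' theorem gives
\[
-\|da-\omega\|_{L^2}^2=\int_W(da-\omega)^2=[\omega]^2+\langle ra,*d\,ra\rangle_{L^2}\ge[\omega]^2\ge0 .
\]
Hence $\omega=0$ and $da=0$. As $b_1(W)=0$, the form $a$ is exact, and so $a=0$ by the gauge condition. Thus $\cD$ is injective on forms, and $\omega\mapsto(\omega^+,0)$ embeds $\cH$ equivariantly in the cokernel. The dimensions agree by Theorem \ref{thm:input}(1).
\end{proof}

For $\lambda\in\mathbb N$, choose increasing finite-dimensional invariant subspaces $U'=U'_\lambda$ of $\cU'$ which contain $\widehat Q(0)$ and have dense union. This is possible because each $G$-orbit spans a finite-dimensional subspace. Let $\pi_\lambda$ be the orthogonal projection onto $U'$, and set
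\begin{gather*}
U=\cD^{-1}(U'\oplus V^-),\qquad B=\{x\in U:\|x\|\le\rho\},\\
F=\widehat D+\pi_\lambda\widehat Q,\qquad(r_0,r_1)=\Pi_\lambda r .
\end{gather*}

\begin{lemma}\label{lem:compact}
If $\rho>\rho_0$, then condition {\rm(a)} of Proposition \ref{prop:key} holds for all large $\lambda$.
\end{lemma}

\begin{proof}
Suppose not. Along a sequence $\lambda\to\infty$, there are then zeros $x_\lambda$ of $F$ and forward orbits $y_\lambda$ in $V$ with $y_\lambda(0)=\Pi_\lambda rx_\lambda$, all of norm at most $\rho$, such that $\|x_\lambda\|=\rho$ or $\|y_\lambda(t_\lambda)\|=\rho$ for some $t_\lambda\ge0$.

The paths $g_\lambda=\Pi_\lambda Q(y_\lambda)$ are uniformly bounded in $\cV$, and variation of constants gives
\begin{align*}
y_\lambda^-(t)&=e^{D}y_\lambda^-(t+1)+\int_0^1e^{uD}g_\lambda^-(t+u)\,du,\\
y_\lambda^+(t)&=e^{-tD}y_\lambda^+(0)-\int_0^te^{-uD}g_\lambda^+(t-u)\,du .
\end{align*}
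As maps into $L^2_{k+1}$, the operators $e^{uD}|_{\cV^-}$ have norm $O(u^{-1/2})$ for $0<u\le1$, and the operators $e^{-uD}|_{\cV^+}$ have norm $O(u^{-1/2}e^{-\epsilon u})$ for some $\epsilon>0$. So every term on the right except $e^{-tD}y^+_\lambda(0)$ is uniformly bounded in $L^2_{k+1}$, and hence lies in a fixed compact subset of $\cV$.

In particular the sequence $\cD x_\lambda=(-\pi_\lambda\widehat Q(x_\lambda),y_\lambda^-(0))$ is precompact. Since $\cD$ is Fredholm and $x_\lambda$ is bounded, we may assume that $x_\lambda\to x$ in $\cU$. Then $\widehat Dx+\widehat Q(x)=0$ and $y_\lambda(0)\to rx$. The map $(t,w)\mapsto e^{-tD}w$ is continuous on $[0,\infty]\times\cV^+$, so the remaining term also lies in a fixed compact set.

The $y_\lambda$ thus take values in a compact subset of $\cV$. They are uniformly Lipschitz in $L^2$, hence equicontinuous in $\cV$. By Arzel\`a--Ascoli, a subsequence converges locally uniformly to a bounded solution of \eqref{eq:flow} starting at $rx$. If $t_\lambda\to\infty$, a subsequence of the translates $y_\lambda(t_\lambda+\cdot)$ converges in the same way to a bounded solution on $\R$. In every case the norm $\rho$ is attained in the limit, which contradicts Theorem \ref{thm:input}(2).
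\end{proof}

\begin{theorem}\label{thm:general}
Let $e=e(\cH)\in H^*$. If $c\in H^*$ is homogeneous and $ce\ne0$, then
\[
\delta_{ce}(Y_0)+\delta(W,\s)\le\delta_c(Y_1).
\]
\end{theorem}

\begin{proof}
As $e\ne0$, the representation $\cH$ has no non-zero fixed vector. By Lemma \ref{lem:forms}, the fixed vector $(-\widehat Q(0),0)$ is therefore equal to $\cD a_*$ for some form $a_*$. This form belongs to $U$ for every $\lambda$. Take $\rho$ large, in particular greater than $\rho_0$, $\|a_*\|$ and $\|ra_*\|$, and then take $\lambda$ large. Condition (a) of Proposition \ref{prop:key} holds by Lemma \ref{lem:compact}.

By density, $U'\oplus V^-$ surjects onto the finite-dimensional cokernel of $\cD$ for large $\lambda$. Hence $\cD\colon U\to U'\oplus V^-$ has the same kernel and cokernel as $\cD$. On forms we have $V^-_\R=P_0'\oplus P_1$, so Lemma \ref{lem:forms} gives condition (b), with cokernel $\cH$. On spinors, the index formula gives
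\[
\dim_\C U_\C-\dim_\C U'_\C=\delta(W,\s)+\nu(Y_1)+\nu(-Y_0).
\]
By \eqref{eq:nu}, this says that
\begin{equation}\label{eq:index}
\dim_\C U_\C-\dim_\C(U'_\C\oplus V_{0,\C})=\delta(W,\s)+\nu(Y_1)-\nu(Y_0).
\end{equation}

Let $p_1\in J_1$ realise $\delta_c(Y_1)$ as in Lemma \ref{lem:lead}. Proposition \ref{prop:key} gives a homogeneous $p_0\in J_0$ with
\[
e\cdot e(U'_\C\oplus V_{0,\C})\,p_1=e(U_\C)\,p_0 .
\]
The two spinor Euler classes are monic by Proposition \ref{prop:ring}, and $ce\ne0$. So $p_0$ has leading coefficient $ce$. Comparing degrees and using \eqref{eq:index},
\begin{align*}
\delta_{ce}(Y_0)&\le\tfrac12(\deg p_0-\deg ce)-\nu(Y_0)\\
&=\tfrac12(\deg p_1-\deg c)-\nu(Y_1)-\delta(W,\s)=\delta_c(Y_1)-\delta(W,\s).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In (1) and (2), the hypothesis says that $\widetilde\sigma$ acts on $\cH$ by $-1$. So $e=s^{b_+(W)}$, and we apply Theorem \ref{thm:general} with $c=s^j$.

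In (3), $\mathbf j$ acts by $-1$ and $\widetilde\sigma$ by $\sigma^*$, so $e=v^{b_+^\sigma}(v+s)^{b_+^{-\sigma}}$. Take $c=v^i(v+s)^j$. By unique factorisation in $\F[s,v]$, the product $ce$ is non-zero in $H^*$ exactly when $i+b_+^\sigma=0$ or $j+b_+^{-\sigma}\le1$. Finally $c_1(\s)=0$, so $\delta(W,\s)=-\operatorname{sign}(W)/8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aps} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem{bh1} D. Baraglia and P. Hekmati, \emph{Equivariant Seiberg--Witten--Floer cohomology}, Algebr. Geom. Topol. \textbf{24} (2024); arXiv:2108.06855.

\bibitem{bh2} D. Baraglia and P. Hekmati, \emph{New invariants of involutions from Seiberg--Witten Floer theory}, arXiv:2403.00203.

\bibitem{bf} S. Bauer and M. Furuta, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants. I}, Invent. Math. \textbf{155} (2004), 1--19.

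\bibitem{ben} V. Benci, \emph{A new approach to the Morse--Conley theory and some applications}, Ann. Mat. Pura Appl. (4) \textbf{158} (1991), 231--305.

\bibitem{jo} W. Jo, \emph{Fr{\o}yshov invariants in Real Seiberg--Witten Floer theory}, arXiv:2612.09893.

\bibitem{kha} T. Khandhawit, \emph{A new gauge slice for the relative Bauer--Furuta invariants}, Geom. Topol. \textbf{19} (2015), 1631--1655.

\bibitem{kls} T. Khandhawit, J. Lin and H. Sasahira, \emph{Unfolded Seiberg--Witten Floer spectra, II: Relative invariants and the gluing theorem}, arXiv:1809.09151.

\bibitem{man} C. Manolescu, \emph{Seiberg--Witten--Floer stable homotopy type of three-manifolds with $b_1=0$}, Geom. Topol. \textbf{7} (2003), 889--932.

\bibitem{man2} C. Manolescu, \emph{A gluing theorem for the relative Bauer--Furuta invariants}, J. Differential Geom. \textbf{76} (2007), 117--153.

\bibitem{manK} C. Manolescu, \emph{On the intersection forms of spin four-manifolds with boundary}, Math. Ann. \textbf{359} (2014), 695--728.

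\bibitem{mor} Y. Morita, \emph{Conley index theory without index pairs. I: The point-set level theory}, arXiv:2109.10588.

\bibitem{sal} D. Salamon, \emph{Connected simple systems and the Conley index of isolated invariant sets}, Trans. Amer. Math. Soc. \textbf{291} (1985), 1--41.

\end{thebibliography}

\end{document}
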